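\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Optimal rates of distributional approximation in the multivariate delta method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-15mm}

\begin{abstract}
We study the error in the delta method of order $t$ for a function of the mean of $n$ independent random vectors. For vector-valued functions, the error is $O(n^{-1/2})$ in the Wasserstein distance for every $t$, and $O(n^{-1})$ for test functions with two bounded derivatives whenever $t$ is even. No symmetry of the function or of the data is required. Our main theorem removes the smoothness of the test function altogether. For a real-valued function with $t=2$, the Kolmogorov distance is $O(n^{-1})$, provided the fourth moments are bounded and the limiting quadratic form has rank at least five. Cram\'er's condition is not assumed, and neither the rate nor the rank can be improved. This extends a theorem of G\"otze and Zaitsev from quadratic forms to arbitrary smooth functions. In particular, it gives the rate $n^{-1}$ for the chi-square approximation of the likelihood ratio and power divergence statistics of a multinomial distribution with at least six cells.
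\end{abstract}

\noindent\textbf{AMS 2020 Subject Classification:} Primary 60F05; 62E17. Secondary 11P21.

\section{Introduction}

\subsection{The delta method and summary of results}

Consider independent centred random vectors $X_1,\ldots,X_n$ in $\R^d$ whose average $\overline X$ has covariance matrix $n^{-1}\Sigma$. Take a map $f:\R^d\to\R^m$ whose Taylor expansion at the origin begins, after the constant term, with a homogeneous polynomial $P_t$ of degree $t$. The delta method approximates the law of
\[
T_{t,n}=n^{t/2}\big(f(\overline X)-f(0)\big)\qquad\text{by that of}\qquad Y_t=P_t(Z),\quad Z\sim\mathrm{N}_d(0,\Sigma).
\]

For $t=m=1$, Kolmogorov bounds of the optimal order $n^{-1/2}$ are due to Pinelis and Molzon \cite{pm}. General $t$, $d$ and $m$ were treated by Gaunt and Sutcliffe \cite{gs}, who built on \cite{gaunt20}. They proved the rate $n^{-1/2}$ for test functions with three bounded derivatives. For even $t$ they proved the rate $n^{-1}$ in two situations: when $f$ is even, using six derivatives, and when all third moments vanish, using four. They need fewer derivatives if $d=m=1$. The Kolmogorov bounds that they deduce are much weaker; for $t=2$ and $d=m=1$ the order is $n^{-1/5}$. Kolmogorov bounds for approximately polynomial statistics in high dimension are given in \cite{hao}. For degenerate $U$-statistics with three moments, sharp bounds, of order at best $n^{-1/2}$, are given in \cite{llssx}.

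When $t=2$ and $m=1$, the rate $n^{-1}$ in the Kolmogorov distance is known in two settings. In the first, the data satisfy a regularity assumption such as Cram\'er's condition, so that Edgeworth expansions apply \cite{cg}. This excludes count data. In the second, $f$ is exactly a quadratic form. Here, following Esseen \cite{esseen}, the rate $n^{-1}$ for i.i.d.\ summands with four moments was proved by Bentkus and G\"otze \cite{bg} for rank at least nine, and by G\"otze and Zaitsev \cite{gz} for rank at least five.

These theorems do not pass to smooth $f$ by perturbation, because the cubic term of $T_{2,n}$ has size $n^{-1/2}$. The difficulty already appears for the multinomial likelihood ratio statistic. With $r$ cells, the best rates known to us are
\begin{equation}\label{old}
n^{-1+6/(7r-3)}\quad(4\le r\le8),\qquad n^{-1+5/(6r-4)}\quad(r\ge9);
\end{equation}
see Ulyanov and Zubov \cite{uz} and the survey in \cite[Section 2.2]{pu}. Puchkin and Ulyanov \cite{pu} identify the cubic term as the obstacle, and reach $n^{-1}$ up to logarithms by replacing the statistic with a randomised one.

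We prove two results. Theorem \ref{thmA} obtains the rates of \cite{gs}, for all $t$, $d$ and $m$, with the least possible smoothness of the test function and with fewer moments. It also shows that both of their sufficient conditions for the rate $n^{-1}$ can be dropped. Theorem \ref{thmB}, our main result, gives
\[
\sup_{y\in\R}|\PP(T_{2,n}\le y)-\PP(Y_2\le y)|\le C/n
\]
for every real $f$ that is smooth near the origin, assuming only four moments and that $Y_2$ has rank at least five. The form may be indefinite or degenerate, and the summands need not be identically distributed. Unlike those of \cite{gs}, our constants are not explicit.

\subsection{Methods and organisation of the paper}

The proof of Theorem \ref{thmA} combines two classical ideas: expansions for smooth test functions under moment conditions alone, as in G\"otze and Hipp \cite{gh}, and the cancellation of odd terms, as in \cite{cg}.

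For Theorem \ref{thmB}, put $R=\sqrt n$. We must control the sum $X_1+\cdots+X_n$ near a hypersurface of size $R$ which agrees with a quadric, to the required accuracy, only on caps of size $R^{2/3}$. Sardari's theorem \cite{sardari} on integer points in small caps of rational quadrics suggests that such caps are large enough, although we do not use it. We cover the hypersurface by thin ellipsoids, of width $R^{2/3}$ and thickness $R^{1/3}$ at the highest frequencies. On each ellipsoid, a weighted form of the Weyl--G\"otze symmetrisation inequality \cite{g79} reduces the problem to counting lattice points. Unweighted reductions of this kind are central to \cite{bg,gz}.

For a ball, the average of the count over frequencies is controlled by results of G\"otze \cite{g04} and of Buterus, G\"otze, Hille and Margulis \cite{bghm}. We prove a version for unequal axes, Theorem \ref{thmC}. It uses the height functions of Eskin, Margulis and Mozes \cite{emm}, weighted in the manner of Benoist and Quint \cite{bq}. A direct application loses a factor $n^{\varepsilon}$. We remove the loss by showing that it occurs only when the normal to the ellipsoid nearly satisfies a small integer relation, and that such ellipsoids are rare.

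Section \ref{sec2} states the results and Section \ref{sec3} gives examples. Section \ref{sec4} contains the estimates for lattices and exponential sums. The bounds for the delta method are proved in Section \ref{sec5}, with two routine lemmas deferred to the Appendix.

\medskip
\noindent\emph{Notation.} We write $e(u)=\mathrm{e}^{2\pi\mathrm{i}u}$ and $\jb x=1+|x|$. For $h:\R^m\to\R$, let $|h|_j$ be the Lipschitz constant of the $(j-1)$-th derivative of $h$. Put $\Delta_h(X,Y)=|\E h(X)-\E h(Y)|$, and let $d_p(X,Y)$ be its supremum over all $h$ with $|h|_1,\ldots,|h|_p\le1$. Thus $d_1$ is the Wasserstein distance. The Kolmogorov distance is $\dK$. Constants $c,C>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the parameters listed in the theorem being proved and on any subscripts. Lattices have full rank, and $\cN(\Lambda)$ is the number of points of $\Lambda$ in the closed unit ball.

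\section{Main results}\label{sec2}

\subsection{Bounds for the delta method}

We normalise so that $\Sigma=I_d$. This loses no generality: write $\Sigma=\Gamma\Gamma^\intercal$ with $\Gamma$ injective, note that each $X_i$ lies almost surely in the range of $\Gamma$, and replace $f$ by $f(\Gamma\,\cdot)$. Put $\beta_u=n^{-1}\sum_{i=1}^n\E|X_i|^u$.

Fix $M\ge1$. For $p\in\{1,2\}$, a measurable map $f$ satisfies condition $(\mathrm{E}_p)$ if there are homogeneous polynomial maps $P_j$ of degree $j$, with coefficients bounded by $M$, such that
\[
\Big|f(x)-f(0)-\sum_{j=t}^{t+p-1}P_j(x)\Big|\le M|x|^{t+p}\qquad\text{for }|x|\le1/M.\tag{$\mathrm{E}_p$}
\]
In the setting of the introduction, this holds for some $M$ whenever $f$ is of class $C^{t+p}$ near the origin.

\begin{theorem}\label{thmA}
Let $p=1$ and $t\ge1$, or let $p=2$ and let $t\geq2$ be even. Assume $(\mathrm{E}_p)$ and $\beta_{p+2}\le M$.

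\smallskip\noindent
(i) There is $C=C(d,m,t,M)$ such that $\Delta_h(T_{t,n},Y_t)\le Cn^{-p/2}$ for all $h$ with $\|h\|_\infty\le1$ and $|h|_1,\ldots,|h|_p\le1$.

\smallskip\noindent
(ii) Assume also that, for some $q\ge t$, we have $\beta_q\le M$ and $|f(x)-f(0)|\le M\jb x^q$ on $\R^d$. Then there is $C=C(d,m,t,q,M)$ such that
\[
d_p(T_{t,n},Y_t)\le Cn^{-p/2}.
\]
\end{theorem}

\begin{theorem}\label{thmB}
Let $t=2$ and $m=1$. Assume $(\mathrm{E}_2)$ and $\beta_4\le M$. Write $P_2(x)=\frac12x^\intercal Hx$ with $H$ symmetric, and assume that at least five eigenvalues of $H$, counted with multiplicity, have modulus at least $1/M$. Then there is $C=C(d,M)$ such that
\[
\dK(T_{2,n},Y_2)\le C/n.
\]
\end{theorem}

In particular, for i.i.d.\ summands with four moments and any covariance $\Sigma$, the rate $n^{-1}$ holds if $f$ is $C^4$ near $0$, $\nabla f(0)=0$, and $\Sigma^{1/2}\nabla^2f(0)\Sigma^{1/2}$ has rank at least five.

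\begin{remark}
In \cite{gs} the $t$-th derivatives of $f$ grow at most like $|x|^{r_t}$, so Theorem \ref{thmA}(ii) applies with $q=t+r_t$. The hypotheses compare as follows.
\begin{center}\small
\begin{tabular}{lcccl}
 & rate & metric & moments & further conditions\\\hline
\cite[Theorem 2.1]{gs} & $n^{-1/2}$ & $d_3$ & at least $3q$ & none\\
Theorem \ref{thmA}, $p=1$ & $n^{-1/2}$ & $d_1$ & $\max(q,3)$ & none\\\hline
\cite[Theorem 2.2]{gs} & $n^{-1}$ & $d_6$ & at least $6q-2$ & $t$ even, $f$ even\\
\cite[Theorem 2.3]{gs} & $n^{-1}$ & $d_4$ & at least $4q$ & $t$ even, zero third moments\\
Theorem \ref{thmA}, $p=2$ & $n^{-1}$ & $d_2$ & $\max(q,4)$ & $t$ even\\
Theorem \ref{thmB} & $n^{-1}$ & $\dK$ & $4$ & $t=2$, $m=1$, rank $\ge5$
\end{tabular}
\end{center}
The bounds of \cite{gs} keep two advantages. They are explicit in $d$ and $m$, and their multivariate versions do not require the moments to be standardised by $\Sigma$.
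\end{remark}

\begin{remark}
The rates and the smoothness in Theorem \ref{thmA} are optimal. For odd $t$, take standard normal data and $f(x)=x^t+x^{t+1}$. Then $\E T_{t,n}-\E Y_t=n^{-1/2}\E Z^{t+1}$. For even $t$, take symmetric signs and $f(x)=x^t$. The atoms of $T_{t,n}$ in $[1,2]$ are then separated by gaps of order $n^{-1/2}$. For $0<\gamma\le2$, place a smooth bump of height $n^{-\gamma/2}$ in each gap. This gives a function $h$ of bounded $C^\gamma$ norm with $\Delta_h(T_{t,n},Y_t)\gtrsim n^{-\gamma/2}$.
\end{remark}

\begin{remark}
The rate and the rank in Theorem \ref{thmB} are optimal, by the usual examples for quadratic forms (see \cite{gz}). Let $f(x)=|x|^2$ and let all coordinates of the $X_i$ be independent symmetric signs. Since $nT_{2,n}$ is an integer and $\PP(T_{2,n}\le2d)\ge1/2$, there is an atom of mass at least $c/n$.

Now let $d=4$ and $n=2N$ with $N$ odd. By Jacobi's formula there are $8\sum_{k\mid N}k$ points $x\in\Z^4$ with $|x|^2=N$, and each satisfies $\PP(\sum_iX_i=2x)\gtrsim n^{-2}$. So there is an atom of mass at least $cn^{-1}\sum_{k\mid N}k^{-1}$, and $n\,\dK(T_{2,n},Y_2)$ is unbounded. The same follows for $d\le3$, because adding an independent variable cannot increase the largest atom.

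We do not determine the rate for rank at most four, which for rank two involves the circle problem. Nor do we treat the Kolmogorov distance for $t\ge3$.
\end{remark}

\subsection{A bound for lattices under unequal dilations}

For a positive diagonal $5\times5$ matrix $D$ and $s\in\R$, define a linear map of $\R^5\times\R^5$ by
\[
g_{D,s}(v,k)=\big(D^{-1}v,\;D(k-sv)\big).
\]
The next estimate is the main tool for Theorem \ref{thmB}. For scalar $D$ it gives $\int_0^1\theta\lesssim L^{-2}$, which is the type of bound found in \cite{g04,bghm}.

\begin{theorem}\label{thmC}
Let $\Lambda\subset\R^{10}$ be a lattice, let $D=\diag(L,L,L,L_4,L_5)$ with $L\ge L_4\ge L_5\ge1$, and put
\[
\theta(s)=\bigg(\frac{\cN(g_{D,s}\Lambda)}{\cN(\Lambda)\det D}\bigg)^{1/2},\qquad0\le s\le1.
\]
Then $\theta\le\theta_1+\theta_2$, where $\theta_1,\theta_2\ge0$ satisfy, for every $\varepsilon>0$,
\[
\theta_1\lesssim1,\qquad\int_0^1\theta_1^{9/10}\lesssim L^{-2},\qquad\theta_2\lesssim L_5^{-1/2},\qquad\int_0^1\theta_2\lesssim_\varepsilon\frac{L^\varepsilon}{(\det D)^{1/2}}.
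\]
The constants do not depend on $\Lambda$ or $D$.
\end{theorem}

\section{Examples}\label{sec3}

Theorem \ref{thmB} involves $f$ only near the origin. It therefore does not matter how the statistics below are defined when, for instance, a cell is empty.

\begin{example}[Divergence statistics]
Let $(U_1,\ldots,U_r)$ be multinomial with $n$ trials and positive cell probabilities $p_1,\ldots,p_r$. Let $\phi$ be $C^4$ near $1$, with $\phi(1)=\phi'(1)=0$ and $\phi''(1)=1$, and put
\[
T_\phi=2n\sum_{j=1}^rp_j\,\phi\Big(\frac{U_j}{np_j}\Big).
\]
This family contains all power divergence statistics. The choice $\phi(u)=u\log u-u+1$ gives the likelihood ratio statistic. We have $T_\phi=nf(\overline X)$, where the $X_i$ are the centred vectors of cell indicators and $f(x)=2\sum_jp_j\phi(1+x_j/p_j)$. The limit is $\chi^2_{(r-1)}$, of rank $r-1$, so Theorem \ref{thmB} gives
\[
\dK(T_\phi,\chi^2_{(r-1)})\le C(\phi,p_1,\ldots,p_r)/n\qquad\text{for }r\ge6.
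\]
This improves (\ref{old}) for all $r\ge6$, and matches the known rate for Pearson's statistic. If $\phi$ is bounded on $[0,1/\min_jp_j]$, Theorem \ref{thmA} also gives $d_2(T_\phi,\chi^2_{(r-1)})=O(n^{-1})$ for every $r\ge2$. The explicit $O(n^{-1})$ bound of \cite{gaunt22} uses five derivatives of the test function.
\end{example}

\begin{example}[Wilks' theorem]
Take an i.i.d.\ sample from a regular minimal exponential family. Consider a true null hypothesis that restricts the natural parameter to an affine subspace of codimension $r\ge5$. Let $\overline X$ be the centred mean of the sufficient statistic. By strict concavity of the log-likelihood and the implicit function theorem, twice the log-likelihood ratio equals $nf(\overline X)$ with $f$ smooth near $0$. The limit is $\chi^2_{(r)}$, so the error in Wilks' theorem is $O(n^{-1})$ in the Kolmogorov distance, also for discrete families. One instance is the test of independence in an $a\times b$ table with positive cell probabilities and $(a-1)(b-1)\ge5$.
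\end{example}

\section{Lattices and exponential sums over thin ellipsoids}\label{sec4}

\subsection{Proof of Theorem \ref{thmC}}

A \emph{primitive wedge of rank $i$} of a lattice $\Lambda$ is the exterior product $w$ of a basis of $\Lambda\cap V$, where $V$ is an $i$-dimensional subspace spanned by lattice vectors. We identify $w$ with $-w$. Its norm $\|w\|$ is the covolume of $\Lambda\cap V$, taken to be $1$ if $i=0$. Let $\hgt_i(\Lambda)$ be the maximum of $\|w\|^{-1}$ over such $w$, and put $\hgt(\Lambda)=\max_i\hgt_i(\Lambda)\ge1$.

We use three standard facts about lattices in $\R^l$, with constants depending only on $l$.
\begin{itemize}
\item[(F1)] $\cN(\Lambda)\asymp\hgt(\Lambda)$. Indeed, by Minkowski's second theorem both sides are comparable to $\prod_j\max(1,\lambda_j^{-1})$, where the $\lambda_j$ are the successive minima.
\item[(F2)] Any ball of radius $r\ge1$ contains $O(r^l\cN(\Lambda))$ points of $\Lambda$.
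\item[(F3)] If $w,w',w_\cap,w_+$ are the primitive wedges of $V,V',V\cap V',V+V'$, then $\|w_\cap\|\,\|w_+\|\le\|w\|\,\|w'\|$; see \cite[Lemma 5.6]{emm}.
\end{itemize}

Let $e_1,\ldots,e_5,e_1',\ldots,e_5'$ be the standard basis of $\R^5\times\R^5$. For $w\in\bigwedge^5\R^{10}$, let $w_0$ be the coefficient of $e_1\wedge\cdots\wedge e_5$. For $l\in\{3,4,5\}$, let $g^{[l]}_{T,s}$ act by $(v_j,k_j)\mapsto(v_j/T,\,T(k_j-sv_j))$ for $j\le l$, and trivially for $j>l$.

\begin{lemma}\label{linear}
There is an absolute constant $c_0>0$ with the following property. Let $T\ge1$ and $0\ne w\in\bigwedge^i\R^{10}$, where $1\le i\le9$. Put $j=\min(i,10-i,l)$, except that $j=4$ if $i=l=5$ and $|w_0|\le c_0\|w\|$. Then
\[
\inf_{|s|\le2}\|g^{[l]}_{T,s}w\|\gtrsim T^{-j}\|w\|,\qquad\int_{-2}^2\|g^{[l]}_{T,s}w\|^{-\beta}\,ds\lesssim\|w\|^{-\beta}\quad(0<\beta\le2/j).
\]
\end{lemma}

\begin{proof}
The maps $g^{[l]}_{T,s}$ come from a representation of $\mathrm{SL}_2(\R)$. Decompose $\bigwedge^i\R^{10}$ into irreducibles. Each is isomorphic to the space of polynomials $P$ of degree at most $j'$, for some $j'\le\min(i,10-i,l)$, with the action $P(x)\mapsto T^{j'}P(s+x/T^2)$.

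Choose a component $P$ of $w$ with $\|P\|\asymp\|w\|$. Factor it over $\mathbb{C}$ as $P(x)=\gamma\prod_{\nu=1}^{j'}(a_\nu x+b_\nu)$ with $|a_\nu|^2+|b_\nu|^2=1$. Norms of polynomials of bounded degree are multiplicative up to constants. Hence $|\gamma|\asymp\|w\|$ and
\[
\|g^{[l]}_{T,s}w\|\gtrsim\|w\|\prod_{\nu=1}^{j'}\phi_\nu(s),\qquad\phi_\nu(s)=T|a_\nu s+b_\nu|+|a_\nu|/T.
\]
If $|a_\nu|\le1/10$, then $\phi_\nu\gtrsim1$ on $[-2,2]$ and we discard this factor. Every other factor satisfies $\phi_\nu(s)\gtrsim T|s-s_\nu|+1/T$ for some real $s_\nu$, so $\int_{-2}^2\phi_\nu^{-2}\lesssim1$. By H\"older's inequality, the lemma follows if at most $j$ factors remain.

This needs proof only when $j'=5$ and $|w_0|\le c_0\|w\|$. In that case the lowest weight space is spanned by $e_1\wedge\cdots\wedge e_5$, so $|\gamma|\prod_\nu|a_\nu|\asymp|w_0|$. For small $c_0$, some factor is therefore discarded.
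\end{proof}

Fix the lattice $\Lambda$ of the theorem, and put $h_0=\hgt(\Lambda)$ and $\mu(i)=\min(i,10-i)$. For lattices $\Lambda'$ with the same covolume as $\Lambda$, define
\[
\Phi(\Lambda')=\max\Big\{1,\ \max_{1\le i\le9}\big(\hgt_i(\Lambda')/h_0\big)^{2/\mu(i)}\Big\}.
\]
Note that $\Phi(\Lambda)=1$.

\begin{lemma}\label{margulis}
For $T\ge1$ and $\varepsilon>0$, we have $\int_0^1\Phi(g^{[l]}_{T,s}\Lambda')\,ds\lesssim_\varepsilon T^\varepsilon\Phi(\Lambda')$.
\end{lemma}

\begin{proof}
First fix $T\ge2$. Let $\omega$ bound the norms of $(g^{[l]}_{T,s})^{\pm1}$, $|s|\le2$, on the exterior algebra, and put $\delta=\omega^{-10}/2$. For a wedge $w$ of rank $1\le i\le9$, let
\[
\phi(w)=\big(\delta^{i(10-i)}/(h_0\|w\|)\big)^{2/\mu(i)}.
\]
Let $\Phi_\delta=\Phi_\delta(\Lambda')$ be the maximum of $1$ and of $\phi(w)$ over the primitive wedges of $\Lambda'$. Then $\Phi_\delta\asymp_T\Phi$. Moreover,
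\begin{equation}\label{allranks}
\delta^{i(10-i)}/(h_0\|w\|)\le\Phi_\delta^{\mu(i)/2}
\end{equation}
for primitive wedges of every rank, including $i=0$ and $i=10$ by the choice of $h_0$.

Applying $g^{[l]}_{T,s}$ changes $\phi(w)$ by a factor of at most $\omega^2$. So only wedges with $\phi(w)\ge\omega^{-4}\Phi_\delta$ can attain the maximum in $\Phi_\delta(g^{[l]}_{T,s}\Lambda')$. There is at most one such wedge of each rank $i$. Indeed, two of them would have an intersection and a sum of ranks $i-j$ and $i+j$, with $j\ge1$. Then (F3), (\ref{allranks}) and the concavity of $\mu$ would give
\[
\omega^{-20}\Phi_\delta^{\mu(i)}\le\frac{\delta^{2i(10-i)}}{h_0^2\|w_\cap\|\,\|w_+\|}\le\delta^{2j^2}\Phi_\delta^{(\mu(i-j)+\mu(i+j))/2}\le\delta^2\Phi_\delta^{\mu(i)},
\]
which is false. Applying Lemma \ref{linear} to these at most nine wedges, we obtain
\[
\frac14\int_{-2}^2\Phi_\delta(g^{[l]}_{T,s}\Lambda')\,ds\le C_1\Phi_\delta(\Lambda'),
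\]
with $C_1$ independent of $T$.

Now $g^{[l]}_{T,s_r}\cdots g^{[l]}_{T,s_1}=g^{[l]}_{T^r,s}$, where $s=\sum_{\nu=1}^rs_\nu T^{2-2\nu}$. If the $s_\nu$ are independent and uniform on $[-2,2]$, then $s$ has density $1/4$ on $[0,1]$. Hence $\int_0^1\Phi(g^{[l]}_{T^r,s}\Lambda')\,ds\lesssim_TC_1^r\Phi(\Lambda')$. Choose $T$ with $C_1\le T^\varepsilon$. Every dilation parameter is within a factor $T$ of some $T^r$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We may assume that the entries of $D$ are powers of two and, by (F1), replace $\cN$ by $\hgt$. For $N\in\{1,2,4,\ldots,L\}$, let $D_N$ have diagonal entries $\min(D_{jj},N)$, and write $g_N(s)=g_{D_N,s}$. For a diagonal matrix $E\ge I$, the norm of $\diag(E,E^{-1})$ on the exterior algebra is $\det E$. Therefore
\begin{equation}\label{mono}
\det D_N\,\|g_N(s)w\|\quad\text{is non-decreasing in }N.
\end{equation}
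Suppose that no entry of $D$ lies strictly between $N$ and $N'>N$, and that exactly $l$ entries are at least $N'$. Then, for $0\le s\le1$,
\begin{equation}\label{chain}
g_{N'}(s_0+s/N^2)=b\,g^{[l]}_{N'/N,s}\,g_N(s_0),
\end{equation}
where $b$ is a bounded shear of the remaining coordinates. Also, $\|g_N(s)w\|$ changes by a bounded factor when $N$ is doubled or $s$ moves by at most $N^{-2}$.

We can thus apply Lemmas \ref{linear} and \ref{margulis} on each dyadic interval of length $N^{-2}$, and pass from any scale to any larger one in at most three steps of the form (\ref{chain}). In particular, $\int_0^1\Phi(g_N(s)\Lambda)\,ds\lesssim_\varepsilon N^\varepsilon$. Put
\[
\eta_N(s)=\max\Big\{h_0,\ \max_{i\ne5}\hgt_i(g_N(s)\Lambda)\Big\}.
\]
Then
\begin{equation}\label{eta}
\int_0^1(\eta_N/h_0)^{1/2}\lesssim_\varepsilon N^\varepsilon,\qquad\frac{\eta_N}{h_0}\lesssim\frac{\det D_N}{\min(N,L_5)}.
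\end{equation}
The first bound holds because $\mu(i)\le4$ for $i\ne5$. The second follows from the norm of $\diag(D_N,D_N^{-1})$ on $\bigwedge^i\R^{10}$ for $i\ne5$.

\emph{Tracking the wedges of rank five.} For a primitive wedge $w$ of $\Lambda$ of rank five, let $r_N(w,s)=\eta_N(s)\|g_N(s)w\|$. Choose $C_0>1$ so that $r_N$ changes by a factor of at most $C_0$ when $N$ is doubled or $s$ moves by at most $N^{-2}$. Call $(I,w)$ a \emph{pair of scale $N$} if $I\subset[0,1]$ is a dyadic interval of length $N^{-2}$ and
\[
C_0^{-3}\le r_N(w,s)<1\qquad\text{for all }s\in I.
\]
By (F3), each interval $I$ occurs in at most one pair.

Suppose that $\hgt(g_L(s)\Lambda)>C_0\eta_L(s)$. This height is then attained at a wedge $w$ of rank five with $r_L(w,s)<1/C_0$. On the other hand $r_1(w,0)\ge1$, so $r_1(w,s)\ge1/C_0$. At the first scale $N$ with $r_N(w,s)<1/C_0$, the dyadic interval containing $s$ therefore forms a pair with $w$. It follows that, for every $s$,
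\begin{equation}\label{split}
\theta(s)\lesssim\Big(\frac{\eta_L(s)}{h_0\det D}\Big)^{1/2}+\max_{(I,w):\,s\in I}\theta_w(s),\qquad\theta_w(s)=\big(h_0\det D\,\|g_L(s)w\|\big)^{-1/2}.
\end{equation}
Let $s_I$ be the left endpoint of $I$. Call a pair of scale $N$ \emph{major} if $N<L_5$ and $N^{-5}|w_0|>c_0\|g_N(s_I)w\|$, and \emph{minor} otherwise. Here $N^{-5}w_0=(g_N(s_I)w)_0$. Let $\theta_1$ be the contribution of the major pairs to (\ref{split}), and let $\theta_2$ be the rest. By (\ref{eta}), the first term of (\ref{split}) obeys the bounds claimed for $\theta_2$.

\emph{Minor pairs.} Every step from scale $N$ to scale $L$ has $j\le4$ in Lemma \ref{linear}. Taking $\beta=1/2$ gives
\[
\int_I\theta_w\lesssim|I|\big(h_0\det D\,\|g_N(s_I)w\|\big)^{-1/2}\lesssim(\det D)^{-1/2}\int_I(\eta_N/h_0)^{1/2}.
\]
Summing over $I$ and $N$ and using (\ref{eta}) proves the integral bound for $\theta_2$.

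If $N\ge L_5$, then (\ref{mono}) and (\ref{eta}) give $\theta_w^2\lesssim\eta_N/(h_0\det D_N)\lesssim1/L_5$ on $I$. If $N<L_5$, then Lemma \ref{linear} and (\ref{eta}) give
\[
\|g_{L_5}(s)w\|\gtrsim(N/L_5)^4/\eta_N(s_I)\gtrsim1/(h_0L_5^4)\qquad(s\in I),
\]
and (\ref{mono}) again yields $\theta_w^2\lesssim1/L_5$.

\emph{Major pairs.} The bound $\theta_1\lesssim1$ follows from (\ref{mono}) by comparison with scale $1$. In $\det D\cdot g_L(s)w$, the coefficient of $e_1\wedge\cdots\wedge e_5$ is $w_0$. The coefficient of $e_1'\wedge e_2'\wedge e_3'\wedge e_4\wedge e_5$ is $-L^6w_0P(s)$, where $P$ is a monic cubic. If $\varrho(s)$ is the distance from $s$ to the roots of $P$, then
\[
\int_I\theta_w^{9/10}\le(h_0|w_0|)^{-9/20}\int_\R\min\{1,(L^2\varrho(s))^{-27/20}\}\,ds\lesssim(h_0|w_0|)^{-9/20}L^{-2}.
\]
For a major pair, $|w_0|\gtrsim N^5/\eta_N$ on $I$. So the major pairs of scale $N$ contribute at most
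\[
CL^{-2}N^{-9/4}N^2\int_0^1(\eta_N/h_0)^{9/20}\lesssim L^{-2}N^{-1/8},
\]
by (\ref{eta}) with $\varepsilon=1/8$. This is summable over $N$.
\end{proof}

\subsection{From independent sums to lattices}

From now on,
\[
R=\sqrt n,\qquad X_i'=X_i\mathbf{1}\{|X_i|\le R\},\qquad S=\sum_{i=1}^nX_i'.
\]
Since $\sum_i|\E X_i'|\le dR$ and $\sum_i\E|X_i'|^j\le dR^j$ for $j\ge2$, Rosenthal's inequality gives
\begin{equation}\label{mom}
\E\Big|\sum_{i\in\mathcal{I}}X_i'\Big|^j\lesssim_jR^j\qquad\text{for all }\mathcal{I}\subset\{1,\ldots,n\}\text{ and }j\ge2.
\end{equation}

Call a square matrix \emph{regular} if it and its inverse have norm $O(1)$. A \emph{bump} is a function on $\R^d$, supported in a ball of radius $O(1)$ about $0$, whose derivatives of order at most $d+1$ are $O(1)$. For a pair $G=(G_1,G_2)$ of regular $d\times d$ matrices, and symmetric matrices $\Omega$ and $B>0$, put
\[
\Theta_G(\Omega,B)^2=\frac{1}{\det B}\#\big\{(v,k)\in G_2\Z^d\times G_1^{-\intercal}\Z^d:\ |B^{-1}v|\le1,\ |B(k-\Omega v)|\le1\big\}.
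\]

\begin{lemma}\label{weyl}
Let $\beta_4\le M$ and let $n$ be large. There is a probability measure $\varpi$ on pairs of regular matrices with the following property. For every bump $w$, every $x\in\R^d$, every $B$ with $I\le B\le RI$, and every real quadratic polynomial $\mathsf{q}$ with Hessian $\Omega$,
\[
\big|\E\big[w(B^{-1}(S-x))\,e(\mathsf{q}(S))\big]\big|\lesssim\frac{\det B}{R^d\jb{x/R}^{d+1}}\int\Theta_G(\Omega,B)\,\varpi(dG).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: comparison with a lattice.} We have $\Cov S=nI+O(1)$. For independent random signs, the mean squared Hilbert--Schmidt norm of $\sum_i\pm\Cov X_i'$ is at most $nM$. We can therefore split the summands into two groups so that $S=U+V$ with $\Cov U,\Cov V\ge nI/4$.

Symmetrise the summands of $U$, and let $\mu$ be $1/n$ times the sum of their laws, completed to a probability measure by an atom at $0$. With $\widehat U(\xi)=\E\, e(\xi\cdot U)$, the inequality $|z|\le\mathrm{e}^{-(1-|z|^2)/2}$ gives
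\[
|\widehat U(\xi)|\le\exp\Big(-\frac n2\int(1-\cos2\pi\xi\cdot z)\,\mu(dz)\Big).
\]
The measure $\mu$ has second moment at least $1/2$ in each direction and fourth moment at most $16M$. Hence $\mu\{|u\cdot z|\ge1/2,\ |z|\le C\}\ge c$ for every unit vector $u$. So $d$ independent samples from $\mu$ form the columns of a regular matrix with probability at least $c^d$. Let $\varpi_U$ be the law of this matrix conditional on that event. Then
\[
\int(1-\cos2\pi\xi\cdot z)\,\mu(dz)\gtrsim\int\operatorname{dist}(\xi,G_1^{-\intercal}\Z^d)^2\,\varpi_U(dG_1).
\]
By Jensen's inequality, $|\widehat U|^{1/2}\le\int\Psi_{G_1}^{1/2}\,\varpi_U(dG_1)$, where $\Psi_{G_1}(\xi)=\sum_{k\in G_1^{-\intercal}\Z^d}\mathrm{e}^{-cn|\xi-k|^2}$. Minkowski's inequality now shows that, for every positive measure $\nu$,
\begin{equation}\label{compare}
\Big(\int|\widehat U|\,d\nu\Big)^{1/2}\le\int\Big(\int\Psi_{G_1}\,d\nu\Big)^{1/2}\varpi_U(dG_1).
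\end{equation}
The same holds for $V$. We take $\varpi=(\varpi_U\otimes\varpi_V+\varpi_V\otimes\varpi_U)/2$.

\emph{Step 2: reduction to a Gaussian weight.} If $|x|\ge CR$ with $C$ large, then wherever the weight is non-zero,
\[
1=\mathbf{1}\{|U|\ge|x|/4\}+\mathbf{1}\{|V|\ge|x|/4\}\mathbf{1}\{|U|<|x|/4\},
\]
and we insert this identity. Next, $w(y)\mathrm{e}^{\pi|y|^2}$ is an integral of characters against a measure of total variation $O(1)$. Finally, $\mathsf{q}(U+V)-U^\intercal\Omega V$ is a function of $U$ plus a function of $V$. Up to exchanging $U$ and $V$, it therefore suffices to bound
\[
\mathcal{J}=\E\big[a(U)b(V)\mathrm{e}^{-\pi|B^{-1}(U+V-x)|^2}e(U^\intercal\Omega V)\big],
\]
where $|b|\le1$ and, by (\ref{mom}), $\|a(U)\|_2\lesssim\jb{x/R}^{-d-1}$.

\emph{Step 3: symmetrisation.} Apply the Cauchy--Schwarz inequality in $U$, and expand the square using an independent copy $V'$ of $V$. Put $\widetilde V=V-V'$. The two Gaussian weights have product
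\[
\exp\big(-\tfrac\pi2|B^{-1}\widetilde V|^2\big)\exp\big(-2\pi|B^{-1}(U+\tfrac12(V+V')-x)|^2\big).
\]
Fourier inversion of the second factor gives
\[
|\mathcal{J}|^2\lesssim\|a(U)\|_2^2\det B\int|\widehat U(\xi)|\;\E\exp\big(-\tfrac\pi2|B^{-1}\widetilde V|^2-\tfrac\pi2|B(\xi-\Omega\widetilde V)|^2\big)\,d\xi.
\]
As $B\le RI$, we have $\int\mathrm{e}^{-cn|\xi-k|^2-\pi|B(\xi-\zeta)|^2/2}\,d\xi\lesssim R^{-d}\mathrm{e}^{-c'|B(k-\zeta)|^2}$ for a small $c'>0$. So (\ref{compare}) yields
\[
|\mathcal{J}|\lesssim\|a(U)\|_2\,(R^{-d}\det B)^{1/2}\int\big(\E\,\psi_{G_1}(\widetilde V)\big)^{1/2}\varpi_U(dG_1),
\]
where
\[
\psi_{G_1}(v)=\mathrm{e}^{-c'|B^{-1}v|^2}\sum_{k\in G_1^{-\intercal}\Z^d}\mathrm{e}^{-c'|B(k-\Omega v)|^2}.
\]
A periodised Gaussian has positive Fourier coefficients, so the Schwartz function $\psi_{G_1}$ has a non-negative Fourier transform. Therefore $\E\,\psi_{G_1}(\widetilde V)=\int|\widehat V|^2\widehat\psi_{G_1}\le\int|\widehat V|\,\widehat\psi_{G_1}$, and we may use (\ref{compare}) for $V$. By Poisson summation and (F2),
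\[
\int\Psi_{G_2}\widehat\psi_{G_1}\lesssim R^{-d}\sum_{v\in G_2\Z^d}\psi_{G_1}(v)\lesssim R^{-d}\det B\;\Theta_G(\Omega,B)^2.
\]
Combining these estimates proves the lemma.
\end{proof}

\subsection{Averaging over frequencies}

\begin{lemma}\label{thin}
Let $G_1,G_2$ be regular, and let $\bar G_i$ consist of five columns of $G_i$. Let $H'$ be symmetric, and suppose that $\Xi=\bar G_1^\intercal H'\bar G_2$ is regular. For a unit vector $\ell$ and $1\le K\le L$, put
\begin{equation}\label{Bdef}
B=K\ell\ell^\intercal+L(I-\ell\ell^\intercal).
\end{equation}
For $0<A\le1$, let $\mathcal{A}=A^{-1}\int_{A\le|\alpha|\le4A}\Theta_G(\alpha H',B)\,d\alpha$.

\smallskip\noindent
(i) If $K=L\le1/A$, then $\mathcal{A}\lesssim(AL^2)^{-5/2}$.

\smallskip\noindent
(ii) Let $K=\tau/A$ and $L=\tau^2/A$ with $\tau\ge1$, and put $\kappa=\tau^{1/200}$. Then $\mathcal{A}\lesssim\kappa A^{1/2}L^{-2}$. The factor $\kappa$ can be omitted unless
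\begin{equation}\label{res}
|\lambda\cdot\bar G_1^\intercal\ell|\le2\kappa^{-6}|\bar G_1^\intercal\ell|\qquad\text{for some }\lambda\in\Z^5\text{ with }0<|\lambda|\le\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Theta(\alpha)=\Theta_G(\alpha H',B)$. This function is even, so we take $\alpha>0$.

\emph{Step 1: reduction to five dimensions.} Choose unit vectors $a,b\in\R^5$ with $\bar G_1^\intercal\ell\in\R a$ and $\Xi^{-\intercal}\bar G_2^\intercal\ell\in\R b$. Let $B_1,B_2$ be any positive definite $5\times5$ matrices with $\|B_i\|\le L$, $|B_1a|\le K$ and $|B_2b|\le K$. Then $B^{-1}\bar G_1B_1$ and $B^{-1}\bar G_2\Xi^{-1}B_2$ have bounded norm. We claim that
\begin{equation}\label{five}
\Theta(\alpha)^2\lesssim\frac1{\det B_2}\#\big\{(v,k)\in\Xi\Z^5\times\Z^5:\ |B_2^{-1}v|\le C,\ |B_1(k-\alpha v)|\le C\big\}.
\end{equation}

Write the pairs counted by $\Theta$ as $(G_2x,G_1^{-\intercal}y)$ with $x,y\in\Z^d$. Since $B\ge I$, each $x$ occurs with $O(1)$ values of $y$. Tile the $x$-space by translates of $\Xi^{-1}B_2[0,1)^5\times[0,1)^{d-5}$, where the first factor corresponds to the columns of $\bar G_2$. Under $B^{-1}G_2$, a tile has bounded diameter and volume comparable to $\det B_2/\det B$. So only $O(\det B/\det B_2)$ tiles contain an admissible $x$.

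Two admissible points $x$ in one tile differ by some $\bar x\in\Z^5$ with $|B_2^{-1}\Xi\bar x|\lesssim1$. Apply $(B^{-1}\bar G_1B_1)^\intercal$ to the difference of the two vectors $B(G_1^{-\intercal}y-\alpha H'G_2x)$. This gives $|B_1(\bar y-\alpha\Xi\bar x)|\lesssim1$ for some $\bar y\in\Z^5$, and proves (\ref{five}).

For (i), take $B_1=B_2=LI$. There are $O(1)$ choices of $k$ in (\ref{five}), and $O((AL)^{-5})$ choices of $v$ for each.

\emph{Step 2: a change of variables.} For (ii), let $1\le r\le\tau$, and let $\Pi$ be a two-dimensional subspace containing $a$ and $b$. Let $E_a:\Pi\to\Pi$ fix $a$ and multiply the direction orthogonal to $a$ by $r$. Define $E_b$ likewise. Take $B_1=KE_a$ and $B_2=KE_b$ on $\Pi$, and $B_1=B_2=LI$ on $\Pi^\perp$.

Take a singular value decomposition $E_aE_b=O_1\Delta^2O_2^\intercal$, with isometries $O_i:\R^2\to\Pi$. The diagonal matrix $\Delta$ has non-increasing entries in $[1,r]$ and determinant $r$. Define $J:\R^5\to\R^3\times\R^2$ to be an isometry from $\Pi^\perp$ to $\R^3$, and on $\Pi$ put
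\[
J=\Delta O_2^\intercal E_b^{-1}=\Delta^{-1}O_1^\intercal E_a.
\]
With $D=\diag(L,L,L,K\Delta)$, we have $|B_2^{-1}v|=|D^{-1}Jv|$, $|B_1v|=|DJv|$ and $\det D=\det B_2$. By (\ref{five}) and (F2),
\[
\Theta(\alpha)^2\lesssim\cN(g_{D,\alpha}\Lambda)/\det D,\qquad\Lambda=J\Xi\Z^5\times J\Z^5.
\]

Cover $[A,4A]$ by $O(1/A)$ intervals $[\alpha_0,\alpha_0+A^2]$ with $\alpha_0\in[A,4A]$. We have
\[
g_{D,\alpha_0+A^2s}\Lambda=g_{AD,s}\Lambda_0,\qquad\Lambda_0=g_{I/A,\alpha_0}\Lambda.
\]
A point $(v,k)\in\Lambda$ counted by $\cN(\Lambda_0)$ satisfies $|k|\le5$ and $|v-k/\alpha_0|\le1$. Hence $\cN(\Lambda_0)\lesssim\cN_r:=\cN(J\Xi\Z^5)\,\cN(J\Z^5)$.

The matrix $AD$ has largest entry $\tau^2$, smallest entry at least $\tau$, and determinant $\tau^8r$. Theorem \ref{thmC} with $\varepsilon=1/800$ therefore gives
\begin{equation}\label{twobd}
A^{-5/2}\Theta(\alpha_0+A^2s)\lesssim\cN_r^{1/2}\big(\theta_{1,r}(s)+\theta_{2,r}(s)\big),
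\end{equation}
where
\[
\theta_{1,r}\lesssim1,\qquad\int_0^1\theta_{1,r}^{9/10}\lesssim\tau^{-4},\qquad\theta_{2,r}\lesssim\tau^{-1/2},\qquad\int_0^1\theta_{2,r}\lesssim\tau^{-4}(\kappa/r)^{1/2}.
\]
Since $\cN_1\lesssim1$ and $A^{5/2}\tau^{-4}=A^{1/2}L^{-2}$, the choice $r=1$ proves the first claim of (ii).

\emph{Step 3: removing the loss.} Suppose that (\ref{res}) fails, and let $r=\kappa^{14}$. For $v\in\Pi$,
\[
|Jv|^2=(\Delta^{-1}Jv)\cdot(\Delta Jv)\le|E_b^{-1}v|\,|E_av|.
\]
Hence $\|J\|\le\kappa^7$ and $|Ja|\le1$. As $|\det J|=1$, the singular values of $J$ are $\sigma,1,1,1,1/\sigma$ with $1\le\sigma\le\kappa^7$. By (F1), $\cN(J\Xi\Z^5)\lesssim\kappa^7$.

Let $a'\in\Pi$ be a unit right singular vector for $1/\sigma$. Since $|Ja|\le1$, the component of $a$ orthogonal to $a'$ has length at most $1/\sigma$. Expanding any wedge $w$ in the right singular vectors gives $\|w\|\le\sigma\|Jw\|$ and $\|w\wedge a'\|\le\|Jw\|$. Consequently $\|w\wedge a\|\le2\|Jw\|$.

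If $\hgt(J\Z^5)>\kappa^6$, there is thus a non-zero integer wedge $w$, of rank between $1$ and $4$, with $\|w\|\le\kappa$ and $\|w\wedge a\|\le2\kappa^{-6}$. Any non-zero row $\lambda$ of the integer matrix of $v\mapsto w\wedge v$ then satisfies (\ref{res}), a contradiction. We conclude that $\cN_r\lesssim\kappa^{13}$.

Take the smaller of the bounds (\ref{twobd}) for $1$ and for $r$, and use $\min(u,v)\le u^{1/10}v^{9/10}$. This gives
\[
A^{-5/2}\Theta(\alpha_0+A^2s)\lesssim\theta_{1,1}+\kappa^{13/2}\theta_{2,r}+\theta_{2,1}^{1/10}\big(\kappa^{13/2}\theta_{1,r}\big)^{9/10}.
\]
The first two terms have integral $O(\tau^{-4})$. The third has integral $O(\tau^{-1/20}\kappa^6\tau^{-4})$, which is also $O(\tau^{-4})$.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec5}

Put $W=\sqrt n\,\overline X$ and $W'=S/R$. The following two lemmas are proved in the Appendix.

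\begin{lemma}\label{edge}
Let $p\in\{1,2\}$, let $\beta_{p+2}\le M$, and let $n$ be large. There is a Schwartz function $k$, depending only on $d$ and $M$, with integral one and all moments of positive order equal to zero, and there is an odd polynomial $\omega$ of degree at most three with bounded coefficients, such that the following holds. If $k_n(z)=R^dk(Rz)$ and $|\psi(z)|\le\jb z^j$, then
\[
\E(\psi*k_n)(W')=\E\big[\psi(Z)(1+n^{-1/2}\omega(Z))\big]+O_j(n^{-p/2}).
\]
\end{lemma}

\begin{lemma}\label{gauss}
Assume the hypotheses of Theorem \ref{thmB}, with $n$ large.

\smallskip\noindent
(i) $|\E\,e(\xi Y_2)|\lesssim\jb\xi^{-5/2}$. In particular, $Y_2$ has a bounded density.

\smallskip\noindent
(ii) For $y\in\R$, $\delta,\delta'>0$ and any unit vector $u$,
\[
\int\jb z^{-d-1}\mathbf{1}\big\{|P_2(z)-y|\le\delta\jb z,\ |u\cdot z|\le\delta'\jb z\big\}\,dz\lesssim\delta\delta'.
\]
(iii) Uniformly over smooth $\psi:\R\to[-1,1]$,
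\[
\E\big[\psi\big(P_2(Z)+n^{-1/2}P_3(Z)\pm Mn^{-1}|Z|^4\big)(1+n^{-1/2}\omega(Z))\big]=\E\psi(Y_2)+O(n^{-1}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may subtract $h(0)$ from $h$. Put
\[
g(z)=R^t\big(f(z/R)-f(0)\big),\qquad g^*=\sum_{j=t}^{t+p-1}R^{t-j}P_j,
\]
so that $T_{t,n}=g(W)$. We first show that
\begin{equation}\label{trunc}
\E h(g(W))=\E h(g^*(W'))+O(n^{-p/2}).
\end{equation}
In case (i), the events $\{W\ne W'\}$ and $\{|W'|>R/M\}$ have probability $O(n^{-p/2})$. Outside them, $|g(W)-g^*(W')|\le Mn^{-p/2}|W'|^{t+p}$. So (\ref{trunc}) follows from (\ref{mom}).

In case (ii), let $u=\max(q,p+2)$. The two assumptions on $f$ give $|g(z)|\lesssim\jb z^u$ and $|g(z)-g^*(z)|\lesssim n^{-p/2}\jb z^{q+p}$ on all of $\R^d$. The sums $W-X_i/R$ and $W'-X_i'/R$ are independent of $X_i$, and have bounded $u$-th moments by Rosenthal's inequality. Hence
\[
\E\big[(\jb W^u+\jb{W'}^u)\mathbf{1}\{W\ne W'\}\big]\lesssim\sum_{i=1}^n\E\big[\jb{X_i/R}^u\mathbf{1}\{|X_i|>R\}\big]\lesssim n^{1-u/2}\le n^{-p/2},
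\]
and (\ref{trunc}) follows again. In both cases (\ref{trunc}) settles bounded $n$, so let $n$ be large.

Let $\psi=h\circ g^*$. Its $(p-1)$-th derivative is locally Lipschitz, with a constant of polynomial growth. Taylor's formula and the moment conditions on $k$ give $|\psi*k_n-\psi|(z)\lesssim n^{-p/2}\jb z^C$. By (\ref{mom}) and Lemma \ref{edge},
\[
\E\psi(W')=\E\big[\psi(Z)(1+n^{-1/2}\omega(Z))\big]+O(n^{-p/2}).
\]
For $p=1$ this finishes the proof. For $p=2$, the right-hand side equals
\[
\E h(Y_t)+n^{-1/2}\,\E\big[h(P_t(Z))\omega(Z)+\nabla h(P_t(Z))\cdot P_{t+1}(Z)\big]+O(n^{-1}).
\]
Since $t$ is even, the expression in square brackets is odd in $Z$, and its mean is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $n$ is large.

\emph{Step 1: smoothing.} For $y\in\R$ and either choice of sign, let
\[
F(x)=P_2(x)+n^{-1}P_3(x)\pm Mn^{-2}|x|^4-ny.
\]
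Outside an event of probability $O(1/n)$, the variable $n(T_{2,n}-y)$ lies between the two versions of $F(S)$. So it suffices to prove that $\PP(F(S)\le0)=\PP(Y_2\le y)+O(1/n)$, uniformly in $y$.

Fix a Schwartz probability density $\upsilon$ on $\R$ whose Fourier transform is supported in $[-1,1]$, and put $\psi(u)=\int_u^\infty\upsilon$. The density of $nY_2$ is $O(1/n)$. It is therefore enough to show that
\begin{equation}\label{goal}
\sup_y\big|\E\psi(F(S))-\E\psi(n(Y_2-y))\big|\lesssim1/n.
\end{equation}
Indeed, choose $a$ with $\int_{-a}^a\upsilon\ge3/4$. Suppose that two distribution functions are at uniform distance $\Delta$ and that one is $O(1/n)$-Lipschitz. Then their difference, or its negative, is at least $\Delta-O(1/n)$ on some interval of length $2a$. After smoothing by $\upsilon$, their distance is still at least $\Delta/2-O(1/n)$.

Let $\chi$ be a smooth radial cutoff, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Put $\rho=R^{1/100}$ and $A_0=1/(R\rho^2)$. For $A\in\{A_0,2A_0,4A_0,\ldots\}$ with $A<1$, define
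\[
\psi_A(u)=-\int\frac{\widehat\upsilon(\alpha)}{2\pi\mathrm{i}\alpha}\Big(\chi\Big(\frac\alpha{2A}\Big)-\chi\Big(\frac\alpha A\Big)\Big)e(\alpha u)\,d\alpha.
\]
The integrand is $O(1/A)$ and is supported in $A\le|\alpha|\le4A$. Integration by parts gives $|\psi_A(u)|\lesssim\jb{Au}^{-4}$. We have $\psi=\psi_*+\sum_A\psi_A$, where $\psi_*$ is the convolution of $\psi$ with $A_0\widehat\chi(A_0\,\cdot)$. In particular, $\|\psi_*^{(j)}\|_\infty\lesssim_jA_0^j$. By Lemma \ref{gauss}(i),
\begin{equation}\label{gausshigh}
\sum_A|\E\psi_A(n(Y_2-y))|\lesssim(nA_0)^{-5/2}\le1/n.
\end{equation}

\emph{Step 2: low frequencies.} Let $\phi(x)=\chi(x/(\rho R))\psi_*(F(x))$. On its support, $|\nabla F|\lesssim\rho R$ and the higher derivatives of $F$ are bounded. So the $j$-th derivatives of $\phi$ are $O_j(\rho^{-j})$. The moments of $k$ of positive order vanish, and hence $\|\phi*k-\phi\|_\infty\lesssim\rho^{-200}=1/n$.

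By (\ref{mom}) and Gaussian decay, inserting or removing the cutoff costs $O(1/n)$. Lemma \ref{edge} applied to $\phi(R\,\cdot)$, followed by Lemma \ref{gauss}(iii), gives
\begin{equation}\label{low}
\E\psi_*(F(S))=\E\psi_*(n(Y_2-y))+O(1/n).
\end{equation}
It remains to prove that $\sum_A|\E\psi_A(F(S))|\lesssim1/n$.

\emph{Step 3: decomposition into ellipsoids.} If $A\le R^{-0.95}$, put $K=L=R^{0.95}$. Otherwise put
\[
\tau=(AR)^{1/3},\qquad K=\tau/A,\qquad L=\tau^2/A=R/\tau.
\]
In both cases $1\le K\le L\le R$ and $AL^3\le n$.

Take a smooth non-negative partition of unity at scale $L$, indexed by $x_0\in L\Z^d$. For each $x_0$, choose a unit vector $\ell$ with $Hx_0\in\R\ell$. Subdivide the corresponding function by a smooth partition of unity at scale $K$ in the variable $\ell\cdot x$. The resulting pieces have the form $w_\nu(B_\nu^{-1}(x-x_\nu))$, where $w_\nu$ is a bump, $B_\nu$ is given by (\ref{Bdef}), and $|x_\nu-x_0|\lesssim L$. The ellipsoids $\mathcal{E}_\nu=\{x:|B_\nu^{-1}(x-x_\nu)|\le1\}$ have bounded overlap, and
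\begin{equation}\label{mass}
m_\nu:=\frac{\det B_\nu}{R^d\jb{x_\nu/R}^{d+1}}\asymp\int_{\mathcal{E}_\nu/R}\jb z^{-d-1}\,dz.
\end{equation}

Discard the pieces with $|x_0|>2\rho R$. When $A>R^{-0.95}$, also discard those on whose support $|F|\ge L^2$ throughout. The total error is $O(n^{-2})$, by (\ref{mom}) and because $AL^2\ge R$ in the latter case.

On each remaining piece, expand $F$ to second order at $x_\nu$. The Hessian there is $H_\nu=H+O(\rho/R)$. For $|\alpha|\le4A$, the remainder multiplied by $\alpha$ is a polynomial in $B_\nu^{-1}(x-x_\nu)$ with coefficients $O(AL^3/n)=O(1)$. Its contribution to $e(\alpha F)$ can therefore be absorbed into the bump. Lemma \ref{weyl} gives
\begin{equation}\label{sum}
|\E\psi_A(F(S))|\lesssim n^{-2}+\int\sum_\nu m_\nu\mathcal{A}_\nu\;\varpi(dG),\qquad\mathcal{A}_\nu=\frac1A\int_{A\le|\alpha|\le4A}\Theta_G(\alpha H_\nu,B_\nu)\,d\alpha,
\end{equation}
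where the sum runs over the remaining pieces.

Fix $G$. The fifth singular value of $G_1^\intercal HG_2$ is bounded below, so one of its $5\times5$ minors is bounded below in modulus. We can thus choose $\bar G_1$ and $\bar G_2$, independently of $\nu$, so that $\bar G_1^\intercal H\bar G_2$ is regular. Then every $\bar G_1^\intercal H_\nu\bar G_2$ is regular, and Lemma \ref{thin} applies.

\emph{Step 4: summation.} Suppose first that $A\le R^{-0.95}$. By (\ref{mass}), $\sum_\nu m_\nu\lesssim1$. Lemma \ref{thin}(i) gives
\begin{equation}\label{mid}
\sum_\nu m_\nu\mathcal{A}_\nu\lesssim(A_0L^2)^{-5/2}=n^{-1.1}.
\end{equation}

Now let $A>R^{-0.95}$, so that $KR=L^2\ge R^{4/3}$. The support of each remaining piece contains a point at which $|F|<L^2$. At that point $|P_2-ny|\lesssim L^2+\rho^3R\lesssim L^2$. Since $Hx_0$ is parallel to $\ell$, the form $P_2$ varies by $O(|x_0|K+L^2)$ over the support and $\mathcal{E}_\nu$. Consequently
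\[
|P_2(z)-y|\lesssim(L^2/n)\jb z\qquad\text{for }z\in\mathcal{E}_\nu/R.
\]
By (\ref{mass}) and Lemma \ref{gauss}(ii) with $\delta'=1$, we obtain $\sum_\nu m_\nu\lesssim L^2/n$.

Suppose that the vector $\ell$ of a piece satisfies (\ref{res}) with a given $\lambda$, where $\kappa=\tau^{1/200}$. Then $|H\bar G_1\lambda\cdot x_0|\lesssim\kappa^{-6}|x_0|$. Also $|H\bar G_1\lambda|\gtrsim|\bar G_2^\intercal H\bar G_1\lambda|\gtrsim1$ and $L/R=1/\tau\le\kappa^{-6}$. So the unit vector $u_\lambda$ in the direction of $H\bar G_1\lambda$ satisfies
\[
|u_\lambda\cdot z|\lesssim\kappa^{-6}\jb z\qquad\text{for }z\in\mathcal{E}_\nu/R.
\]
There are $O(\kappa^5)$ choices of $\lambda$. By Lemma \ref{gauss}(ii), the sum of $m_\nu$ over all pieces satisfying (\ref{res}) is therefore $O(\kappa^{-1}L^2/n)$. Lemma \ref{thin}(ii) now gives
\begin{equation}\label{high}
\sum_\nu m_\nu\mathcal{A}_\nu\lesssim\frac{L^2}{n}\cdot\frac{A^{1/2}}{L^2}+\frac{L^2}{\kappa n}\cdot\frac{\kappa A^{1/2}}{L^2}\lesssim\frac{A^{1/2}}n.
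\end{equation}

There are $O(\log n)$ values of $A$, and $\sum_AA^{1/2}\lesssim1$. Hence (\ref{sum})--(\ref{high}) yield $\sum_A|\E\psi_A(F(S))|\lesssim1/n$. Together with (\ref{gausshigh}) and (\ref{low}), this proves (\ref{goal}).
\end{proof}

\appendix
\section{Remaining proofs}

\subsection{Proof of Lemma \ref{edge}}

This is the usual expansion of a characteristic function; compare \cite{br,gh}. Let $V_i=X_i'/R$, $\varphi_i(\xi)=\E\mathrm{e}^{\mathrm{i}\xi\cdot V_i}$ and $\varphi=\prod_i\varphi_i$. The moment assumption gives
\[
\E W'=O(n^{-p/2}),\qquad\Cov W'=I+O(n^{-p/2}),\qquad\sum_i\E|V_i|^3\lesssim n^{-1/2},
\]
and $\sum_i\E|V_i|^j\lesssim n^{-p/2}$ for all $j\ge p+2$.

From $1-\cos u\ge u^2/2-|u|^3/6$, we get $\sum_i(1-|\varphi_i(\xi)|^2)\ge|\xi|^2/2$ for $|\xi|\le c_1R$, where $c_1=c_1(d,M)>0$. In this range, a product of all but $j$ of the $\varphi_i$ is $O_j(\mathrm{e}^{-|\xi|^2/4})$. Since $|V_i|\le1$, the $j$-th derivatives of $\varphi$ are $O_j(n^j\mathrm{e}^{-|\xi|^2/4})$ there.

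For $|\xi|\le n^{1/10}$, we have $|\varphi_i(\xi)-1|\lesssim n^{1/10-1/6}$. So the $j$-th derivatives of $\log\varphi_i$ are $O_j(\E|V_i|^j)$ for $j\geq1$. Taylor's formula gives
\[
\log\varphi(\xi)=-|\xi|^2/2+n^{-1/2}\varkappa(\mathrm{i}\xi)+r(\xi).
\]
Here $\varkappa$ is a real cubic form with bounded coefficients, taken to be zero if $p=1$, and $r$ and each of its derivatives are $O(n^{-p/2}\jb\xi^{p+2})$.

Choose $k$ so that $\int\mathrm{e}^{\mathrm{i}\xi\cdot x}k(x)\,dx=\chi(2\xi/c_1)$, with $\chi$ the cutoff of Section \ref{sec5}. Combining the two ranges shows that
\[
\chi\big(2\xi/(c_1R)\big)\varphi(\xi)-\mathrm{e}^{-|\xi|^2/2}\big(1+n^{-1/2}\varkappa(\mathrm{i}\xi)\big)
\]
and each of its derivatives are $O(n^{-p/2}\mathrm{e}^{-|\xi|^2/8})$ on $\R^d$. The second term is the Fourier transform of the standard normal density times $1+n^{-1/2}\omega$, where $\omega$ is a combination of Hermite polynomials of degree three. By Fourier inversion, $\E k_n(z-W')$ differs from that function by $O_j(n^{-p/2}\jb z^{-j-d-1})$. As $k$ is even, integrating against $\psi$ completes the proof. \qed

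\subsection{Proof of Lemma \ref{gauss}}

Consider a quadratic polynomial in a standard normal vector, whose Hessian has eigenvalues $\lambda_j$. Its characteristic function at $\xi$ has modulus at most $\prod_j(1+\xi^2\lambda_j^2)^{-1/4}$. This proves (i).

By interlacing, the restriction of the form $H$ to $u^\perp$ has at least three eigenvalues of modulus at least $1/M$. So the conditional density of $P_2(Z)$ given $u\cdot Z$ is uniformly bounded. For $r\ge1$, the part of the region in (ii) with $r\le\jb z\le2r$ therefore has volume at most
\[
Cr^d\,\PP\big(|P_2(rZ)-y|\le2\delta r,\ |u\cdot Z|\le2\delta'\big)\lesssim r^{d-1}\delta\delta'.
\]
Multiplying by $r^{-d-1}$ and summing over $r=1,2,4,\ldots$ proves (ii).

For (iii), put $Q_\epsilon(z)=P_2(z)+\epsilon P_3(z)\pm M\epsilon^2|z|^4$ and $\rho=R^{1/100}$, and let
\[
\mathcal{G}(\epsilon)=\E\big[\psi(Q_\epsilon(Z))(1+\epsilon\omega(Z))\chi(Z/\rho)\big].
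\]
The cutoff costs $O(1/n)$. The substitution $Z\mapsto-Z$ shows that $\mathcal{G}$ is even. It thus suffices to prove that $|\mathcal{G}''(\epsilon)|\lesssim1$ for $|\epsilon|\le1/R$. We have
\[
\mathcal{G}''(\epsilon)=\int\big(\psi''(Q_\epsilon)a_2+\psi'(Q_\epsilon)a_1\big)\,dz,
\]
where $a_1,a_2$ are supported in $|z|\le2\rho$ and, together with their first two derivatives, are $O(\mathrm{e}^{-|z|^2/4})$.

Write $z=(z',z'')$ in an eigenbasis of $H$, with $z'\in\R^5$ corresponding to five eigenvalues of modulus at least $1/M$. Put $\gamma=\nabla_{z'}Q_\epsilon$. On $|z|\le2\rho$, the Jacobian of $z'\mapsto\gamma$ is a fixed regular matrix plus $O(\rho/R)$, and the second derivatives of $\gamma$ are bounded. So this map is bi-Lipschitz for each $z''$.

Let $\mathcal{D}a=-\operatorname{div}_{z'}(a\gamma/|\gamma|^2)$. Integration by parts gives
\[
\mathcal{G}''(\epsilon)=\int\psi(Q_\epsilon)\big(\mathcal{D}^2a_2+\mathcal{D}a_1\big)\,dz,
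\]
because the boundary terms on a sphere of radius $r$ around a zero of $\gamma$ are $O(r^{-3}r^4)$ and vanish as $r\to0$. The last integrand is $O((1+|\gamma|^{-4})\mathrm{e}^{-|z|^2/4})$. Since $|z'|^{-4}$ is locally integrable on $\R^5$, the integral is $O(1)$. \qed

\end{document}
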